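\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rv}{\mathrm{v}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfhr}{\mathfrak{h}_{\mathbb{R}}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
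\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\pid}{\pi_{\mathrm{id}}}

\begin{document}

\title{Local normality of infravacua from random coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Biadasiewicz and Dybalski that the Kraus-Polley-Reents infravacuum representation of the massless scalar field is locally normal and gives rise to an element of a relative normalizer. The Araki-Yamagami criterion is replaced by an elementary observation: after averaging over suitable random Weyl displacements, the infravacuum and the vacuum agree on a given local algebra.
\end{abstract}

\section{Introduction}

Theories with massless particles have a continuum of superselection sectors which differ only by clouds of soft radiation. Kraus, Polley and Reents (KPR) constructed \emph{infravacua}, that is, backgrounds whose fluctuations are strong enough to absorb such clouds \cite{KPR77}. Cadamuro and Dybalski expressed this absorption in terms of \emph{relative normalizers} in the automorphism group of the observables \cite{CD18}, and Biadasiewicz and Dybalski carried the formalism over to the local net of the massless scalar free field \cite{BD21}. Their main result, \cite[Theorem 5.2]{BD21}, says that the KPR representation is irreducible, locally normal and has the infravacuum property, so that the automorphism attached to it by a theorem of Takesaki lies in a relative normalizer. The difficult part is local normality.

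We know of two earlier routes to this property, and each rests on a substantial theorem. Kunhardt \cite[Proposition 3.4]{Ku98} outlines an argument which combines the phase space condition $C_\sharp$ with an energy estimate due to Hars. The proof in \cite{BD21} applies the quasi-equivalence theorem of Araki and Yamagami \cite{AY82}. It compares the local scalar products from above and from below, reduces a Hilbert-Schmidt condition on square roots to a trace class condition as in \cite[Appendix B]{Bu74}, and verifies the latter by Schur estimates. Newer treatments of quasi-equivalence proceed by modular theory \cite{Lo21} or by canonical purification \cite{CCS26}. They give necessary and sufficient conditions, which is much more than the present problem requires.

In this paper we prove local normality directly, with no theorem on the equivalence or implementability of quasi-free states and no phase space condition. In the soft modes the infravacuum has smaller field fluctuations and larger momentum fluctuations than the vacuum. We add the missing fluctuations to each of the two states as classical Gaussian noise, after which they coincide. Within a bounded region this noise is a random Weyl displacement by a square-integrable vector. Each of the two representations therefore contains a density matrix describing one and the same local state, and irreducibility of the Weyl operators on Fock space turns this into normality. The only estimate needed for the noise is a pointwise bound on a convolution.

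Gaussian mixtures of coherent states are classical \cite{Gl63}. The device of bringing two Gaussian states to a common covariance by adding noise to both was used for finitely many modes, to bound trace distances, in \cite[proof of Theorem S42]{Me24}; see also \cite[Appendix D]{Bi24}. Our contribution is its use for local normality. The arguments for irreducibility and for the infravacuum property follow \cite{Ku98}, and the passage to relative normalizers follows \cite{CD18,BD21}. We include them so that the whole theorem is proved here. As in \cite{BD21}, Takesaki's theorem and the split property serve only to define the automorphism.

Section~\ref{normalizers} recalls relative normalizers, and Section~\ref{quasi-free} introduces the free field and its quasi-free representations. Our criterion for local normality is proved in Section~\ref{normality}. In Section~\ref{KPR} we apply it to the KPR map and arrive at the main result, Theorem~\ref{main}. The appendix, which is not needed for this result, derives the general trace class criterion \cite[Theorem 4.1]{BD21}, with a necessary correction to one of its hypotheses.

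\section{Relative normalizers and automorphisms}\label{normalizers}

Let $\mfa$ be a unital $C^*$-algebra acting irreducibly on a separable Hilbert space $\mcH$, with defining representation $\pid$, and put $G:=\mathrm{Aut}(\mfa)$. Sectors are classes of pure states modulo inner automorphisms. By Kadison's transitivity theorem the vector states of $\pid$ form one sector $x_0$, the vacuum sector. Its stabilizer $G_{x_0}$ thus contains every automorphism implemented by a unitary on $\mcH$. The relative normalizer of two subgroups $R,S\subset G$ is \cite{CD18}
\begin{equation}
N_G(R,S):=\{\,g\in G \mid g\circ S\circ g^{-1}\subset R\,\}.
\end{equation}
A representation $\pi$ has the \textbf{infravacuum property} w.r.t.\ $S$ if $\pi\circ s\simeq\pi$ for all $s\in S$, where $\simeq$ is unitary equivalence. Representations are converted into automorphisms by the following result.

\begin{theorem}[{\cite[Theorem 12, Corollary 13]{Ta70}}]\label{Takesaki}
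Suppose that $\mfa$ is the norm closure of the union of type $I_\infty$ factors $\mcR_1\subset\mcR_2\subset\cdots$ on $\mcH$, with each $\mcR_n'\cap\mcR_{n+1}$ infinite dimensional. If $\pi$ is an irreducible representation of $\mfa$ on a separable Hilbert space, $\sigma$-weakly continuous on each $\mcR_n$, then there is $\alpha\in G$ with
\begin{equation}\label{alpha}
\pid\circ\alpha\simeq\pi .
\end{equation}
\end{theorem}

\begin{corollary}\label{normalizer}
If in addition $\pi$ has the infravacuum property w.r.t.\ $S$, then every $\alpha\in G$ satisfying \eqref{alpha} belongs to $N_G(G_{x_0},S)$.
\end{corollary}

\begin{proof}
For $s\in S$ we have $\pid\circ\alpha\circ s\simeq\pi\circ s\simeq\pi\simeq\pid\circ\alpha$. Hence $\alpha\circ s\circ\alpha^{-1}$ is implemented by a unitary on $\mcH$.
\end{proof}

\section{Weyl operators and quasi-free representations}\label{quasi-free}

Let $\mfh:=L^2(\real^3)$ be the space of wave functions in momentum space, with scalar product linear in the second argument, and let $\mu(k):=|k|$. Complex conjugation in configuration space acts by $(\Gamma f)(k)=\overline{f(-k)}$, and its fixed points form a real Hilbert space $\mfhr$. Writing $f=f_1+\ii f_2$ with $f_j\in\mfhr$, we have
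\begin{equation}\label{sigma}
\|f\|^2=\|f_1\|^2+\|f_2\|^2,\qquad
\sigma(h,f):=\operatorname{Im}\lan h,f\ran=\lan h_1,f_2\ran-\lan h_2,f_1\ran .
\end{equation}
By the Riesz theorem, a bounded real-linear functional on a real subspace of $\mfh$ has the form $\sigma(h,\,\cdot\,)$, with $\|h\|$ equal to its norm.

On the symmetric Fock space $\mcF$ over $\mfh$, with vacuum $\Omega$, consider the Weyl operators $W(f):=\e^{\ii(a^*(f)+a(f))/\sqrt2}$. They depend strongly continuously on $f\in\mfh$, act irreducibly, and satisfy $W(h)W(f)=\e^{-\ii\sigma(h,f)/2}W(h+f)$ and
\begin{equation}\label{Weyl}
W(h)^*W(f)W(h)=\e^{\ii\sigma(h,f)}W(f),\qquad
\lan\Omega,W(f)\Omega\ran=\e^{-\|f\|^2/4},
\end{equation}
see \cite[Section 5.2]{BR}.

Let $D$ be the space of real, smooth, compactly supported functions on $\real^3$. With the hat denoting the Fourier transform, set
\[
\mcL_1:=\mu^{-1/2}\widehat D,\qquad \mcL_2:=\mu^{1/2}\widehat D,\qquad \mcL:=\mcL_1+\ii\mcL_2 .
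\]
The subspace $\mcL_r\subset\mcL$ consists of the vectors $F=\mu^{-1/2}\hat\varphi_1+\ii\mu^{1/2}\hat\varphi_2$ with $\varphi_1,\varphi_2\in D$ supported in the open ball $O_r$ of radius $r$ around the origin. The algebra of the double cone $\mco_r$ with base $O_r$ and the quasi-local algebra are
\[
\mfa(\mco_r):=\{\,W(F)\mid F\in\mcL_r\,\}'',\qquad
\mfa:=\overline{\textstyle\bigcup_{r>0}\mfa(\mco_r)}^{\,\|\cdot\|}.
\]
The algebra of any bounded region lies in some $\mfa(\mco_r)$, and $\mfa$ is irreducible because $\mcL$ is dense in $\mfh$. We fix $\chi_r\in D$ equal to one on $O_r$ and let it act on $\mfh$ by multiplication in configuration space. If $f\in\mfhr$ has compact support, then its inverse Fourier transform is smooth, so $\chi_rf\in\widehat D$.

This net has the split property: for each $r$ there is a type I factor between $\mfa(\mco_r)$ and some $\mfa(\mco_{r'})$ \cite{BW86,BJ87}. So we can choose $r_n\uparrow\infty$ and type I factors with $\mfa(\mco_{r_n})\subset\mcR_n\subset\mfa(\mco_{r_{n+1}-1})$. Then $\mcR_n'\cap\mcR_{n+1}$ contains all Weyl operators with test functions supported in the shell $r_{n+1}-1<|x|<r_{n+1}$. Hence Theorem~\ref{Takesaki} applies to $\mfa$.

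The soft clouds are labelled by the functions
\begin{equation}\label{clouds}
\rv(k)=|k|^{-3/2}\,1_{[0,\lambda]}(|k|)\,\eta(k/|k|),
\end{equation}
where $\lambda>0$ is fixed and $\eta\in C^\infty(S^2)$ is real and even. They define the \textbf{coherent automorphisms}
\[
\alpha_\rv(W(F)):=\e^{-\ii\lan\rv,F_2\ran}W(F),\qquad F\in\mcL,
\]
where the pairing is an absolutely convergent integral. On $\mfa(\mco_r)$ the automorphism $\alpha_\rv$ is given by $\Ad W(\mu^{-1/2}\chi_r\mu^{1/2}\rv)$; note that $\mu^{1/2}\rv\in\mfhr$ has compact support. We denote the group of all $\alpha_\rv$ by $S$.

Next, let $T_j:\mcL_j\to\mfhr$, $j=1,2$, be real-linear maps with
\begin{equation}\label{T}
\lan T_1F_1,T_2F_2\ran=\lan F_1,F_2\ran .
\end{equation}
By \eqref{sigma}, the map $TF:=T_1F_1+\ii T_2F_2$ preserves $\sigma$. We put
\[
\pi_T(W(F)):=W(TF),\qquad F\in\mcL .
\]
We call $\pi_T$ \textbf{normal on} $\mfa(\mco_r)$ if this prescription, for $F\in\mcL_r$, extends to a $\sigma$-weakly continuous representation of $\mfa(\mco_r)$, and \textbf{locally normal} if this holds for all $r$. In the latter case the extensions are unique, hence compatible, and define a representation $\pi_T$ of $\mfa$.

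\begin{lemma}\label{reduction}
Let $\pi_T$ be locally normal.
\begin{enumerate}
\item[(a)] If $T_1\mcL_1$ and $T_2\mcL_2$ are dense in $\mfhr$, then $\pi_T$ is irreducible.
\item[(b)] If for each $\rv$ in \eqref{clouds} there is $\tilde\rv\in\mfhr$ with $\lan\tilde\rv,T_2F_2\ran=\lan\rv,F_2\ran$ for all $F_2\in\mcL_2$, then $\pi_T$ has the infravacuum property w.r.t.\ $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By strong continuity, $\pi_T(\mfa)''$ contains $W(f)$ for all $f\in\mfh$.

(b) By \eqref{sigma} and \eqref{Weyl}, the representations $\pi_T\circ\alpha_\rv$ and $\Ad W(\tilde\rv)\circ\pi_T$ agree on all $W(F)$, $F\in\mcL$. Both are locally normal, so they agree on $\mfa$.
\end{proof}

\section{Local normality from Gaussian noise}\label{normality}

In this section $T$ is any map satisfying \eqref{T}.

\begin{theorem}\label{criterion}
Fix $r>0$. Suppose there are vectors $u_n,w_n\in\mfh$ with $\sum_n(\|u_n\|^2+\|w_n\|^2)<\infty$ such that
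\begin{equation}\label{balance}
\|TF\|^2+\sum_n\sigma(u_n,TF)^2=\|F\|^2+\sum_n\sigma(w_n,F)^2,\qquad F\in\mcL_r .
\end{equation}
Then $\pi_T$ is normal on $\mfa(\mco_r)$.
\end{theorem}

\begin{proof}
Let $t_n$ be independent centered real Gaussian variables of variance $1/2$. The series $u:=\sum_nt_nu_n$ converges in mean square to a random vector in $\mfh$. Thus
\[
\rho_u:=\mathbb{E}\,|W(u)\Omega\ran\lan W(u)\Omega|
\]
is a density matrix on $\mcF$, and by \eqref{Weyl}
\[
\Tr\big(\rho_uW(f)\big)=\e^{-\|f\|^2/4}\,\mathbb{E}\,\e^{\ii\sigma(u,f)}
=\exp\Big(-\tfrac14\|f\|^2-\tfrac14\sum_n\sigma(u_n,f)^2\Big).
\]
Define $\rho_w$ in the same way. Then \eqref{balance} says that $\Tr(\rho_uW(TF))=\Tr(\rho_wW(F))$ for all $F\in\mcL_r$.

Let $\mcM$ be the von Neumann algebra on $\mcF\oplus\mcF$ generated by the operators $W(F)\oplus W(TF)$, $F\in\mcL_r$. Since $T$ preserves $\sigma$, their linear span is a unital $*$-algebra, hence $\sigma$-weakly dense in $\mcM$. Consequently, every element of $\mcM$ has the form $A\oplus B$, and
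\begin{equation}\label{same}
\Tr(\rho_uB)=\Tr(\rho_wA)\qquad\text{for all } A\oplus B\in\mcM .
\end{equation}

We claim that $0\oplus B\in\mcM$ implies $B=0$. Let $h\in\mfh$. By \eqref{balance} we have $\|TF\|^2\le(1+\sum_n\|w_n\|^2)\|F\|^2$ on $\mcL_r$, so there is $h'\in\mfh$ with $\sigma(h,TF)=\sigma(h',F)$ for all $F\in\mcL_r$. By \eqref{Weyl}, conjugation with $W(h')\oplus W(h)$ multiplies each generator of $\mcM$ by a phase, and therefore preserves $\mcM$. Hence $0\oplus W(h)^*B^*BW(h)\in\mcM$, and \eqref{same} gives
\[
BW(h)\rho_u^{1/2}=0\qquad\text{for all } h\in\mfh .
\]
Choose $\Psi\ne0$ in the range of $\rho_u^{1/2}$. The vectors $W(h)\Psi$ are total in $\mcF$ by irreducibility of the Weyl operators, so $B=0$.

The $\sigma$-weakly continuous $*$-homomorphism $p:\mcM\to\mfa(\mco_r)$, $p(A\oplus B):=A$, is thus injective. The image of such a homomorphism is a von Neumann algebra, and here it contains the generators of $\mfa(\mco_r)$. So $p$ is a $*$-isomorphism of von Neumann algebras, and its inverse is automatically $\sigma$-weakly continuous (see \cite[Section III.3]{Ta} for these two facts). Composing $p^{-1}$ with $A\oplus B\mapsto B$ gives the required extension of $W(F)\mapsto W(TF)$.
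\end{proof}

\section{The Kraus-Polley-Reents representation}\label{KPR}

We identify $\mfh$ with $L^2(\real_+,|k|^2d|k|)\otimes L^2(S^2)$ and recall the map of \cite[Definition 5.1]{BD21}.

\begin{definition}\label{KPR-map}
Fix $\kappa>0$. For $i=1,2,\ldots$ put
\[
\eps_i:=2^{-(i-1)}\kappa,\qquad b_i:=1/i,\qquad \xi_i(|k|):=|k|^{-3/2}\,1_{[\eps_{i+1},\eps_i]}(|k|).
\]
Let $\tilde Q_i$ be the orthogonal projection in $L^2(S^2)$ onto the spherical harmonics of degree at most $i$, and let $Q_i$ be the orthogonal projection in $\mfh$ onto $\xi_i\otimes\Ran\tilde Q_i$. The KPR map is given by
\[
T_1:=I+\sum_{i\ge1}(b_i-1)Q_i,\qquad T_2:=I+\sum_{i\ge1}(b_i^{-1}-1)Q_i .
\]
\end{definition}

The $Q_i$ are mutually orthogonal and commute with $\Gamma$. Thus $T_1$ is a positive injective contraction, $T_2=T_1^{-1}$ is self-adjoint on the domain where its series converges, and both commute with $\Gamma$. They also commute with the projections $P_i$ onto the shells $\eps_{i+1}<|k|\le\eps_i$ and with the projection $P_0$ onto $|k|>\kappa$. We have $T_2P_0=P_0$ and $\|T_2\mu^{1/2}P_i\|\le i\eps_i^{1/2}$ for $i\ge1$, which is a bounded sequence. Therefore
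\begin{equation}\label{T2}
\|T_2\mu^{1/2}\psi\|\le C\|(1+\mu)^{1/2}\psi\| .
\end{equation}
In particular $T_2$ is defined on $\mcL_2$, and \eqref{T} holds.

\begin{proposition}\label{KPR-normal}
For the KPR map, $\pi_T$ is locally normal.
\end{proposition}

\begin{proof}
Choose an orthonormal basis $e_{in}\in\mfhr$, $1\le n\le(i+1)^2$, of $\Ran Q_i$. For $F\in\mcL$ the definition of $T_1$ and $T_2$ gives
\begin{equation}\label{KPR-balance}
\|TF\|^2+\sum_{i,n}(1-b_i^2)\lan e_{in},F_1\ran^2=\|F\|^2+\sum_{i,n}(b_i^{-2}-1)\lan e_{in},F_2\ran^2 .
\end{equation}
Fix $r>0$ and put $\psi^\pm_{in}:=\chi_r\mu^{\pm1/2}e_{in}\in\widehat D$. Let $F\in\mcL_r$. Since $\chi_r$ leaves $\mu^{1/2}F_1$ and $\mu^{-1/2}F_2$ unchanged, we get, using \eqref{T} in the first line,
\begin{align*}
\lan e_{in},F_1\ran&=\lan\mu^{1/2}\psi^-_{in},F_1\ran=\lan T_2\mu^{1/2}\psi^-_{in},T_1F_1\ran,\\
\lan e_{in},F_2\ran&=\lan\mu^{-1/2}\psi^+_{in},F_2\ran .
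\end{align*}
In view of \eqref{sigma}, equation \eqref{KPR-balance} is then precisely \eqref{balance}, with
\[
u_{in}:=\ii\,(1-b_i^2)^{1/2}\,T_2\mu^{1/2}\psi^-_{in},\qquad
w_{in}:=(b_i^{-2}-1)^{1/2}\,\mu^{-1/2}\psi^+_{in}.
\]

It remains to check square summability. The unit vector $e_{in}$ is supported in $|k|\le\eps_i\le\kappa$, so the Cauchy-Schwarz inequality gives
\[
\|\mu^{\pm1/2}e_{in}\|_{L^1}\le\Big(\int_{|k|\le\eps_i}|k|^{\pm1}\,dk\Big)^{1/2}\le C\eps_i .
\]
In momentum space $\chi_r$ acts by convolution with the Schwartz function $(2\pi)^{-3/2}\hat\chi_r$. Hence
\[
|\psi^\pm_{in}(k)|\le C\eps_i\sup_{|k'|\le\kappa}|\hat\chi_r(k-k')|\le C_r\,\eps_i\,(1+|k|)^{-3}.
\]
The function $(1+|k|)^{-3}$ remains square-integrable after multiplication by $(1+|k|)^{1/2}$ or by $|k|^{-1/2}$. With \eqref{T2} we obtain $\|u_{in}\|,\|w_{in}\|\le C_r'\,i\,\eps_i$. As $\sum_i(i+1)^2i^2\eps_i^2<\infty$, Theorem~\ref{criterion} applies.
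\end{proof}

The remaining two properties are verified as in \cite[Lemmas 3.3 and 3.5]{Ku98}.

\begin{lemma}\label{KPR-rest}
The KPR map satisfies the hypotheses of both parts of Lemma~\ref{reduction}.
\end{lemma}

\begin{proof}
(a) By $\|T_1\|\le1$ and \eqref{T2}, the operators $T_1\mu^{-1/2}$ and $T_2\mu^{1/2}$ are continuous from Schwartz space to $\mfh$, and $\widehat D+\ii\widehat D$ is dense in Schwartz space. So the closure of $T_j(\mcL_j+\ii\mcL_j)$ contains $T_j\psi$ for every smooth $\psi$ with compact support in $\{|k|>\eps_m\}$, for any $m$. On $L^2(\{|k|>\eps_m\})$ the operator $T_j$ is bounded with bounded inverse. The closure therefore contains each of these subspaces and equals $\mfh$. Applying $(1+\Gamma)/2$, we see that $T_j\mcL_j$ is dense in $\mfhr$.

(b) The vectors $T_1P_i\rv\in\mfhr$, $i\ge0$, are mutually orthogonal. For large $i$ we have $P_i\rv=\xi_i\otimes\eta$, so
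\[
T_1P_i\rv=\xi_i\otimes\big(b_i\tilde Q_i\eta+(1-\tilde Q_i)\eta\big).
\]
Here $\|\xi_i\|^2=\ln2$ and $\|(1-\tilde Q_i)\eta\|\le i^{-2}\|\Delta_{S^2}\eta\|$, where $\Delta_{S^2}$ is the Laplacian on the sphere. Thus $\|T_1P_i\rv\|=O(1/i)$, and $\tilde\rv:=\sum_{i\ge0}T_1P_i\rv$ converges in $\mfhr$. Finally,
\[
\lan\tilde\rv,T_2F_2\ran=\sum_{i\ge0}\lan P_i\rv,F_2\ran=\lan\rv,F_2\ran .\qedhere
\]
\end{proof}

Proposition~\ref{KPR-normal}, Lemmas~\ref{reduction} and~\ref{KPR-rest}, and Corollary~\ref{normalizer} together prove \cite[Theorem 5.2]{BD21}:

\begin{theorem}\label{main}
The KPR map $T$ of Definition~\ref{KPR-map} defines a locally normal, irreducible representation $\pi_T$ of $\mfa$, and $\pi_T\circ s\simeq\pi_T$ for every coherent automorphism $s\in S$. There is an automorphism $\alpha_T\in G=\mathrm{Aut}(\mfa)$ with $\pid\circ\alpha_T\simeq\pi_T$, and every such automorphism lies in $N_G(G_{x_0},S)$.
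\end{theorem}

\appendix
\section{The trace class criterion}

Theorem~\ref{criterion} also contains the sufficient condition for normality which is usually extracted from \cite{AY82} and \cite[Appendix B]{Bu74}.

\begin{corollary}\label{trace}
Let $T$ satisfy \eqref{T}. Suppose there are $c>0$ and a self-adjoint trace class operator $K$ on the real Hilbert space $(\mfh,\operatorname{Re}\lan\,\cdot\,,\cdot\,\ran)$ such that
\[
\|TF\|\ge c\|F\|,\qquad \|TF\|^2-\|F\|^2=\operatorname{Re}\lan F,KF\ran,\qquad F\in\mcL_r .
\]
Then $\pi_T$ is normal on $\mfa(\mco_r)$.
\end{corollary}

\begin{proof}
Diagonalizing $K$ and separating its eigenvalues by sign, we can write
\[
\operatorname{Re}\lan F,KF\ran=\sum_n\sigma(w_n,F)^2-\sum_n\sigma(w_n',F)^2,\qquad \sum_n(\|w_n\|^2+\|w_n'\|^2)=\Tr|K| .
\]
The functional $TF\mapsto\sigma(w_n',F)$ on $T\mcL_r$ has norm at most $\|w_n'\|/c$. Hence it equals $\sigma(u_n,\,\cdot\,)$ with $\|u_n\|\le\|w_n'\|/c$, and \eqref{balance} holds.
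\end{proof}

To compare this with \cite[Theorem 4.1]{BD21}, extend the $T_j$ complex-linearly and set $\chi_{1,r}:=\mu^{-1/2}\chi_r\mu^{1/2}$ and $\chi_{2,r}:=\mu^{1/2}\chi_r\mu^{-1/2}$. Then $\chi_{j,r}F_j=F_j$ for $F\in\mcL_r$. The first assumption of that theorem bounds $\chi_{j,r}^*T_j^*T_j\chi_{j,r}$ above and below by positive multiples of $\chi_{j,r}^*\chi_{j,r}$, so it gives $\|TF\|\ge c\|F\|$. Corollary~\ref{trace} then yields normality whenever
\begin{equation}\label{correct}
\chi_{j,r}^*(T_j^*T_j-1)\chi_{j,r}\quad\text{is trace class for } j=1,2 .
\end{equation}
The second assumption, as printed in the arXiv version of \cite{BD21}, asks instead that
\[
K_{1,r}:=\chi_r\mu^{-1/2}(T_1^*T_1-1)\mu^{-1/2}\chi_r,\qquad
K_{2,r}:=\chi_r\mu^{1/2}(T_2^*T_2-1)\mu^{1/2}\chi_r
\]
be trace class. Note that $\chi\mu^{-1/2}$ is compact for any $\chi\in D$: its part with $\mu\le\Lambda$ is Hilbert-Schmidt, and the remainder has norm $O(\Lambda^{-1/2})$. Taking $\chi=1$ on the support of $\chi_r$, the operator in \eqref{correct} for $j=2$ equals $(\chi\mu^{-1/2})^*K_{2,r}(\chi\mu^{-1/2})$. So for $j=2$ the printed assumption implies \eqref{correct}.

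For $j=1$ the printed assumption is too weak. By compactness there is an orthonormal sequence $\phi_n\in\mcL_r\cap\mfhr$ with $\sum_n\|\chi_r\mu^{-1/2}\phi_n\|^2<\infty$. Let $E$ be the projection onto its closed complex span, and let $V,V'$ be isometries of $\mfh$ which commute with $\Gamma$ and have orthogonal ranges. Put
\[
T_1:=V+V'E,\qquad T_2:=V .
\]
Then \eqref{T} holds, $T_1^*T_1=1+E$ and $T_2^*T_2=1$, so both printed assumptions are satisfied. Since the unit vectors $\phi_n$ tend weakly to zero, the Weyl relations give $W(\phi_n)\to\e^{-1/4}I$ on matrix elements between coherent vectors, and hence $\sigma$-weakly. But $\lan\Omega,W(T\phi_n)\Omega\ran=\e^{-1/2}$ for all $n$, so $\pi_T$ is not normal on $\mfa(\mco_r)$.

The criterion should therefore be read with \eqref{correct} as its second assumption. This does not affect the result of \cite{BD21} on the KPR map, for which the estimates given there also imply \eqref{correct}.

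\end{document}
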